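\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\st}{\mid}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\B}{\mathcal B}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sq}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}


\begin{document}

\title[Single and simultaneous reflection]{Single and simultaneous reflection in two-cardinal derived topologies}
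\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody, Lambie-Hanson and Zhang characterized limit points in the derived topologies on $P_\kappa X$ by a transfinite recursion which requires, at every level, that pairs of sets reflect simultaneously. We determine exactly the levels at which pairs are needed. In ZFC, reflection of single sets suffices at level $0$ and at all limit levels, with no assumption on the point. Relative to large cardinals, it suffices at no successor level. We also show that, consistently, for all $X\supseteq\kappa$ at once, single sets reflect in $P_\kappa X$ at every level below $\kappa$ although two strongly stationary sets fail to reflect simultaneously. This answers a question of Cody, Lambie-Hanson and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

A topology can be refined by making the set of limit points of every set open. Iterating this operation, starting from the order topology on an ordinal, produces the \emph{derived topologies} of Bagaria \cite{Ba}. Cody, Lambie-Hanson and Zhang \cite{CLZ}, and independently Torres \cite{To}, carried the construction over to $P_\kappa X$. The main theorem on the resulting topologies $\tau_\xi$ \cite[Theorem 3.16]{CLZ} identifies their Cantor derivatives $d_\xi$: we have $x\in d_\xi(A)$ exactly when $A$ is \emph{$\xi$-s-strongly stationary} at $x$. This notion is defined recursively. At each level $\zeta<\xi$, it asks that any two sets which are $\zeta$-s-strongly stationary at $x$ reflect to a common point of $A$. Asking only that each single set reflect gives the simpler notion of \emph{$\xi$-strong stationarity}.

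This article settles the following question: at which levels of the recursion are pairs needed? To make it precise, let $Z$ be a class of ordinals. Define \emph{$(\xi,Z)$-stationarity} by the same recursion, using pairs at the levels in $Z$ and single sets at all other levels (Definition \ref{def_Z}). Consider the formula
\begin{equation}\label{eq_main}
d_\xi(A)=\{x\in P_\kappa X\st A\text{ is $(\xi,Z)$-stationary at }x\}.
\end{equation}
The theorem of \cite{CLZ} says that \eqref{eq_main} holds when $Z$ consists of all ordinals.

We prove in ZFC that \eqref{eq_main} holds as soon as $Z$ contains the \emph{successor} ordinals (Theorem \ref{thm_main}). At level $0$, single sets were known to suffice at points $x$ for which $|x\cap\kappa|$ is regular \cite[Proposition 3.10]{CLZ}, and regularity is built into the definitions of \cite{ST,To}. We remove this hypothesis using Shelah's scales. As a consequence, $x$ is non-isolated in $\tau_1$ if and only if $|x\cap\kappa|$ is weakly Mahlo (Corollary \ref{cor_tau1}).

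The improved characterization is best possible. If $Z$ omits even one successor ordinal $\zeta$, then, given a suitable large cardinal above $\zeta$, formula \eqref{eq_main} fails in a forcing extension (Corollary \ref{cor_optimal}).

For $\zeta=1$ we prove much more. Starting from a supercompact cardinal $\kappa$, we obtain a model in which, for every $X\supseteq\kappa$, the set $P_\kappa X$ is $\kappa$-strongly stationary but not $2$-s-strongly stationary (Theorem \ref{thm_square}). Here $\kappa$ is the largest possible degree of strong stationarity \cite[Proposition 3.8]{CLZ}. This gives an affirmative answer to \cite[Question 5.3]{CLZ}. The forcing is a form of one used by Hayut and Lambie-Hanson \cite{HL} to combine $\square(\kappa)$ with stationary reflection on ordinals, by a method going back to \cite{CFM}. Our contribution is the computation of all levels of two-cardinal strong stationarity in the extension (Proposition \ref{prop_parity}).

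The successor levels $\zeta\geq2$, finite or transfinite, are treated in Theorem \ref{thm_successor}, starting from a $\Pi^1_\zeta$-indescribable cardinal. That construction borrows from Hauser \cite{Ha} the idea of alternately adding and destroying witnesses to describability, and from Steel \cite{St} the idea of retagging.

Let us recall what was known in the one-cardinal setting. The distinction between single and double reflection in scattered spaces is discussed by Beklemishev and Gabelaia \cite{BG}. On ordinals the two agree at level $0$, and they can differ at level $1$ by results of Magidor \cite{Ma} and of Mekler and Shelah \cite{MS}. In $L$ they agree at all levels on regular cardinals \cite{Ba}; see \cite[Section 2.1]{BC} for a recent account. The closest precedent for Theorem \ref{thm_successor} is due to Cody, Gitman and Lambie-Hanson \cite{CGL}. They separated single from simultaneous reflection of weakly compact sets, which corresponds to the case $\zeta=2$.

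\section{Iterated strong stationarity and weak clubs}

Let $\kappa$ be a regular uncountable cardinal and let $X\supseteq\kappa$ be a set of ordinals. For $x\subseteq X$ put $\kappa_x=|x\cap\kappa|$. Write $y\prec x$ if $y\subseteq x$ and $|y|<\kappa_x$, so that $P_{\kappa_x}x=\{y\st y\prec x\}$. The relation $\prec$ is transitive and well-founded. A set $A$ is \emph{cofinal at $x$} if $\kappa_x>0$ and for every $y\prec x$ there is $z\in A$ with $y\prec z\prec x$. Such sets exist exactly when $\kappa_x$ is an infinite limit cardinal. A set $D\subseteq P_{\kappa_x}x$ is a \emph{weak club at $x$} if it is cofinal at $x$ and contains every $y\prec x$ at which it is cofinal.

Let $\B_0$ consist of the intervals $(y,x]=\{z\st y\prec z\prec x\}\cup\{x\}$ for $y\prec x$ in $P_\kappa X$, together with the singletons of the degenerate points $x$ with $\kappa_x=0$. Let $\tau_\xi$ be the topology generated by $\B_\xi$, and let $d_\xi$ be its Cantor derivative. Here
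\[\B_{\xi+1}=\B_\xi\cup\{d_\xi(A)\st A\subseteq P_\kappa X\},\]
and unions are taken at limit ordinals. Each set $P_{\kappa_x}x\cup\{x\}$ is $\tau_0$-open. For $\zeta\leq\xi$ we have $d_\xi(d_\xi(A))\subseteq d_\xi(A)\subseteq d_\zeta(A)$, and $d_\xi(A)=\bigcap_{\zeta<\xi}d_\zeta(A)$ if $\xi$ is a limit ordinal.

\begin{definition}\label{def_Z}
Let $Z$ be a class of ordinals. A set $A$ is \emph{$(0,Z)$-stationary at $x$} if it is cofinal at $x$. For $\xi>0$, it is \emph{$(\xi,Z)$-stationary at $x$} if $\kappa_x$ is an infinite limit cardinal and the following hold for all $\zeta<\xi$.
\begin{enumerate}
\item If $\zeta\in Z$, any two sets which are $(\zeta,Z)$-stationary at $x$ are both $(\zeta,Z)$-stationary at some $y\in A$ with $y\prec x$.
\item If $\zeta\notin Z$, any set which is $(\zeta,Z)$-stationary at $x$ is $(\zeta,Z)$-stationary at some $y\in A$ with $y\prec x$.
\end{enumerate}
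Taking $Z=\emptyset$ gives \emph{$\xi$-strong stationarity}, and taking all ordinals for $Z$ gives \emph{$\xi$-s-strong stationarity}.
\end{definition}

\begin{fact}[{\cite[Theorem 3.16]{CLZ}}]\label{fact_CLZ}
For $\xi<\kappa$, we have $x\in d_\xi(A)$ if and only if $A$ is $\xi$-s-strongly stationary at $x$.
\end{fact}

The notions in Definition \ref{def_Z} are invariant under isomorphisms of the pair $(x,x\cap\kappa)$. So, when working below $x$, we may identify $P_{\kappa_x}x$ with $P_\mu Y$, where $\mu=\kappa_x\subseteq Y$. The definition also makes sense for $x=X$, in which case we say ``in $P_\kappa X$'' instead of ``at $X$''. The pair $(X,\kappa)$ is isomorphic to the pair associated with a point of a larger space, so results about points apply to this case too.

\begin{lemma}\label{lem_regular}
Suppose $U$ is cofinal at $y$ and $z\cap\kappa$ is a cardinal for every $z\in U$. Then $y\cap\kappa$ is a regular cardinal and a limit of cardinals $z\cap\kappa$ with $z\in U$.
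\end{lemma}

\begin{proof}
The set $y$ is the union of those $z\in U$ with $z\prec y$. Hence $y\cap\kappa$ is a cardinal, namely the supremum of the corresponding cardinals $z\cap\kappa<\kappa_y$. Every subset of $\kappa_y$ of smaller size lies inside one such $z$, and so is bounded.
\end{proof}

The next lemma is a variant of \cite[Fact 2.1 and Proposition 3.3]{CLZ}. Let
\[J=\{y\in P_\kappa X\st y\cap\kappa\text{ is an inaccessible cardinal}\}.\]
By Lemma \ref{lem_regular}, $d_0(J)\subseteq J$.

\begin{lemma}\label{lem_chain}
Suppose $\kappa$ is weakly Mahlo.
\begin{enumerate}
\item If $B\subseteq\kappa$ is a stationary set of regular cardinals and $S,T$ are cofinal in $P_\kappa X$, then so is $\{y\in d_0(S)\cap d_0(T)\st y\cap\kappa\in B\}$.
\item If $\kappa$ is Mahlo and $f:P_\kappa X\to P_\kappa X$, then
\[C_f=\{y\in J\st f(z)\prec y\text{ for all }z\prec y\}\]
is a weak club in $P_\kappa X$.
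\end{enumerate}
\end{lemma}

\begin{proof}
Consider a continuous increasing chain $\langle y_i\st i<\kappa\rangle$ in $P_\kappa X$, with $y_0$ arbitrary and $i\subseteq y_{i+1}$. For club many $\alpha$ we have $y_\alpha\cap\kappa=\alpha$ and $|y_i|<\alpha$ for all $i<\alpha$. If such an $\alpha$ is regular, then $z\prec y_\alpha$ holds exactly when $z\subseteq y_i$ for some $i<\alpha$.

For (1), let $y_{i+1}$ include a member of $S$ and a member of $T$, both $\prec$-above $y_i$, and take $\alpha\in B$. For cofinality in (2), let $y_{i+1}$ include $f(z)$ for all $z\subseteq y_i$, and take $\alpha$ inaccessible. Closure follows from $d_0(J)\subseteq J$ and the transitivity of $\prec$.
\end{proof}

\section{Limit points and reflection of single sets}

When $\zeta$ is not a successor ordinal, we shall merge two given sets into one, in such a way that reflection of the merged set at level $\zeta$ entails reflection of both.

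\subsection{Level zero}

The regular uncountable case of the following lemma is contained in \cite[Proposition 3.4]{CLZ}. For the singular case we use Shelah's theorem \cite[Chapter II, Theorem 1.5]{Sh} that every singular cardinal $\nu$ carries a \emph{scale}. This means that there are an increasing sequence $\langle\nu_i\st i<\cf(\nu)\rangle$ of regular cardinals with supremum $\nu$, and a sequence $\langle f_\alpha\st\alpha<\nu^+\rangle$ which is increasing and cofinal in $\prod_i\nu_i$ under eventual domination.

\begin{lemma}\label{lem_singular}
If $\kappa_x$ is an infinite limit cardinal which is not weakly Mahlo, then some set $U$ is cofinal at $x$ and at no $y\prec x$.
\end{lemma}

\begin{proof}
Identify $P_{\kappa_x}x$ with $P_\mu Y$. If $\mu=\omega$, take $U=P_\mu Y$. If $\mu$ is weakly inaccessible, fix a club $D\subseteq\mu$ of singular cardinals. Then $U=\{z\st z\cap\mu\in D\}$ works by Lemma \ref{lem_regular}.

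Suppose $\mu$ is singular, and let $\theta=\cf(\mu)$. Fix a closed unbounded set $D\subseteq\mu$ of order type $\theta$ consisting of cardinals above $\theta$. Let $D'$ be its set of limit points below $\mu$. Every $\nu\in D'$ is singular of cofinality less than $\theta$. Fix a scale on each such $\nu$, and let $a^\nu_\alpha$ be the range of its $\alpha$-th function. If $|z|<\nu$, then $\sup(z\cap\nu_i)<\nu_i$ for all large $i$, so $i\mapsto\sup(z\cap\nu_i)$ is eventually dominated by a member of the scale. Therefore
\begin{equation}\label{eq_scale}
|z|<\nu\ \Longrightarrow\ \{\alpha<\nu^+\st a^\nu_\alpha\subseteq z\}\text{ is bounded in }\nu^+.
\end{equation}
Let $U$ be the set of $z\in P_\mu Y$ such that
\begin{itemize}
\item $|z|\in D$ and $|z|\subseteq z$;
\item whenever $\nu\in D'$, $|z|<\nu$ and $a^\nu_\alpha\subseteq z$, the set $z$ meets the ordinal interval $[\alpha,\nu^+)$.
\end{itemize}

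To see that $U$ is cofinal, fix $w\in P_\mu Y$ and $\rho\in D$ above $|w|$. Build a continuous increasing chain $\langle z_i\st i<\theta\rangle$ of sets of size $\rho$, starting with $z_0=w\cup\rho$. For each $\nu\in D'$ above $\rho$, use \eqref{eq_scale} to put into $z_{i+1}$ an ordinal below $\nu^+$ which bounds $\{\alpha\st a^\nu_\alpha\subseteq z_i\}$. Let $z$ be the union of the chain. Any $a^\nu_\alpha\subseteq z$ has size less than $\theta$, and so lies inside some $z_i$. Thus $w\prec z\in U$.

Suppose $U$ is cofinal at some $y\in P_\mu Y$, and let $\nu=|y\cap\mu|$. The cardinals $|z|$, for $z\in U$ with $z\prec y$, are unbounded in $\nu$. Hence $\nu\in D'$ and $\nu\subseteq y$. For every $\alpha<\nu^+$ we then have $a^\nu_\alpha\prec y$, so $a^\nu_\alpha\subseteq z\prec y$ for some $z\in U$. It follows that $y$ is unbounded in $\nu^+$. Since $\nu^+<\mu$, this contradicts $|y\cap\mu|=\nu$.
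\end{proof}

\begin{proposition}\label{prop_zero}
If $x\in d_0(S)\cap d_0(T)$, then there is a set $U$ with $x\in d_0(U)$ and $d_0(U)\cap P_{\kappa_x}x\subseteq d_0(S)\cap d_0(T)$.
\end{proposition}

\begin{proof}
If $\kappa_x$ is weakly Mahlo, then $U=d_0(S)\cap d_0(T)$ works by Lemma \ref{lem_chain}(1). Otherwise use Lemma \ref{lem_singular}.
\end{proof}

\subsection{Limit levels}

\begin{proposition}\label{prop_limit}
If $\zeta$ is a limit ordinal and $S,T\subseteq P_\kappa X$, then there is a set $U$ with $d_\zeta(U)=d_\zeta(S)\cap d_\zeta(T)$.
\end{proposition}

\begin{proof}
Let $N_\delta=d_\delta(P_\kappa X)$ be the set of non-isolated points of $\tau_\delta$, and put
\[U=\bigcup_{\delta<\zeta}\big((d_\delta(S)\cap d_\delta(T))\setminus N_{\delta+1}\big).\]

Suppose $x\in d_\zeta(S)\cap d_\zeta(T)$. Let $\delta<\zeta$ and let $O$ be a $\tau_\delta$-open neighborhood of $x$. The set $O'=O\cap d_\delta(S)\cap d_\delta(T)$ is $\tau_{\delta+1}$-open and contains $x$. Let $y$ be a $\prec$-minimal member of $O'$. Then $O'\cap(P_{\kappa_y}y\cup\{y\})=\{y\}$, so $y\notin N_{\delta+1}$. Thus $y\in U\cap O$, and $y\neq x$ because $x\in N_\zeta$. This shows that $x\in d_\zeta(U)$.

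Conversely, suppose $x\in d_\zeta(U)$ and $\delta<\zeta$. The set $N_\delta$ is a $\tau_\zeta$-neighborhood of $x$, so $x\in d_\zeta(U\cap N_\delta)$. The pieces of $U$ with index below $\delta$ miss $N_\delta$, so $U\cap N_\delta\subseteq d_\delta(S)\cap d_\delta(T)$. Hence $x\in d_\delta(d_\delta(S))\subseteq d_\delta(S)$, and likewise for $T$. As $\delta<\zeta$ was arbitrary, $x\in d_\zeta(S)\cap d_\zeta(T)$.
\end{proof}

The same proof works for Bagaria's topologies on ordinals.

\subsection{The characterization of limit points}

\begin{theorem}\label{thm_main}
Suppose $\xi<\kappa$ and $Z$ contains every successor ordinal below $\xi$. Then for all $A\subseteq P_\kappa X$,
\[d_\xi(A)=\{x\in P_\kappa X\st A\text{ is $(\xi,Z)$-stationary at }x\}.\]
\end{theorem}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being part of Fact \ref{fact_CLZ}. By the inductive hypothesis and Fact \ref{fact_CLZ}, for each $\zeta<\xi$ the operator $d_\zeta$ describes both $(\zeta,Z)$-stationarity and $\zeta$-s-strong stationarity. So Fact \ref{fact_CLZ} gives the inclusion from left to right.

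Now let $A$ be $(\xi,Z)$-stationary at $x$. By Fact \ref{fact_CLZ}, it suffices to show that whenever $\zeta<\xi$ and $x\in d_\zeta(S)\cap d_\zeta(T)$, there is $y\prec x$ in $A\cap d_\zeta(S)\cap d_\zeta(T)$. If $\zeta\in Z$, this holds by definition. Otherwise $\zeta$ is zero or a limit. Then Proposition \ref{prop_zero} or \ref{prop_limit} provides a set $U$ with $x\in d_\zeta(U)$ and $d_\zeta(U)\cap P_{\kappa_x}x\subseteq d_\zeta(S)\cap d_\zeta(T)$. Apply Definition \ref{def_Z}(2) to $U$.
\end{proof}

\begin{corollary}\label{cor_tau1}
For every $x\in P_\kappa X$, we have $x\in d_1(A)$ if and only if $A$ is $1$-strongly stationary at $x$. Moreover, $x$ is non-isolated in $\tau_1$ if and only if $\kappa_x$ is weakly Mahlo.
\end{corollary}

\begin{proof}
Take $\xi=1$ and $Z=\emptyset$ in Theorem \ref{thm_main}, and use Lemmas \ref{lem_chain}(1) and \ref{lem_singular}.
\end{proof}

\begin{remark}
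In \cite[Remark 3.11]{CLZ} it is left open whether $\B_1$ is a base for $\tau_1$. By Proposition \ref{prop_zero}, the members of $\B_0$ and the sets $O\cap d_0(U)$ with $O\in\B_0$ form a base. In general $O$ cannot be omitted. Suppose $\kappa>\omega_1$ and $x=\omega\cup b$, where $b\subseteq X\setminus\kappa$ has size $\omega_1$. Then $x$ is isolated in $\tau_1$ but not in $\tau_0$. Any set cofinal at $x$ is also cofinal at some countable $y$ with $\omega\subseteq y\subseteq x$, so $\{x\}\notin\B_1$. Thus $\B_1$ need not be a base. In view of Corollary \ref{cor_tau1}, the criterion in \cite[Theorem 3.22]{CLZ}, which we do not use, needs a corresponding adjustment.
\end{remark}

\section{Reflection at all levels without simultaneous reflection}

\begin{theorem}\label{thm_square}
Suppose $\kappa$ is supercompact. There is a forcing extension in which $\kappa$ is Mahlo and the following hold for every set of ordinals $X\supseteq\kappa$.
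\begin{enumerate}
\item $P_\kappa X$ is $\kappa$-strongly stationary in $P_\kappa X$.
\item There are two $1$-strongly stationary subsets of $P_\kappa X$ which are not both $1$-strongly stationary at any $y\in P_\kappa X$.
\end{enumerate}
\end{theorem}

When $\kappa_y$ is Mahlo, $1$-strong stationarity at $y$ is the usual strong stationarity \cite[Proposition 3.10]{CLZ}.

In this section, \emph{$\xi$-stationary} abbreviates $\xi$-strongly stationary, and refers to $P_\kappa X$ unless a point is specified. Let $e_\xi(A)$ be the set of $y\in P_\kappa X$ at which $A$ is $\xi$-stationary.

\begin{lemma}\label{lem_e}
The following hold at every point $x$, including $x=X$.
\begin{enumerate}
\item A $\xi$-stationary set is $\zeta$-stationary for all $\zeta\leq\xi$.
\item If $e_\xi(A)$ is $\xi$-stationary, then so is $A$.
\item If $\xi\geq1$, $A$ is $\xi$-stationary and $D$ is a weak club, then $A\cap D$ is $\xi$-stationary.
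\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the fact that $e_1(A)=d_1(A)\subseteq d_0(A)$. Part (2) is clear for $\xi=0$. For $\xi>0$, reflect a given $\zeta$-stationary set, where $\zeta<\xi$, first to a point of $e_\xi(A)$ and from there to a point of $A$.

For $\xi=1$, part (3) holds because $D\cup\{x\}$ is a $\tau_1$-neighborhood of $x$. For $\xi>1$, let $S$ be $\zeta$-stationary at $x$, where $1\leq\zeta<\xi$. Inductively $S\cap D$ is $\zeta$-stationary at $x$, and hence at some $y\prec x$ in $A$. Then $D$ is cofinal at $y$, so $y\in D$.
\end{proof}

\subsection{The model}

By Laver's theorem \cite{La}, we may assume that $\kappa$ remains supercompact after any $\kappa$-directed closed forcing.

Let $\Sq$ consist of the coherent sequences $s=\langle C_\alpha\st\alpha\leq\gamma^s,\ \alpha\text{ limit}\rangle$, where $\gamma^s<\kappa$ is a limit ordinal, ordered by end-extension. Coherence means that $C_\alpha$ is club in $\alpha$, and that $C_\gamma=C_\alpha\cap\gamma$ for all $\gamma$ in the set $\acc(C_\alpha)$ of limit points of $C_\alpha$ below $\alpha$. We work below a condition with $\omega\notin C_{\omega\cdot2}$.

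In $V^\Sq$, let $\TT$ be the set of limit ordinals below $\kappa$, where $\alpha$ is stronger than $\gamma$ if $\gamma\in\acc(C_\alpha)$. The conditions $\omega$ and $\omega\cdot2$ are incompatible. A generic filter $E\subseteq\TT$ is a club in $\kappa$, and $E\cap\alpha=\acc(C_\alpha)$ for $\alpha\in E$.

The pairs $(s,\gamma^s)$ are dense in $\Sq*\dot\TT$. Indeed, given $s$ and a limit ordinal $\alpha\leq\gamma^s$, we can extend $s$ by setting $C_{\gamma^s+\omega}=C_\alpha\cup\{\alpha\}\cup(\gamma^s,\gamma^s+\omega)$. These pairs form a $\kappa$-directed closed set, since directed subsets are chains and at the top of a chain we can place the union of the sets $C_{\gamma^s}$.

Next we make every dense open subset of $\TT$ contain a club. In $V^\Sq$, define posets $\KK_\iota$ for $\iota\leq2^\kappa$, and $\KK_\iota$-names $\dot D_\iota$ for dense open subsets of $\TT$, by recursion. A condition in $\KK_\iota$ is a function $k$ with $\dom(k)\in[\iota]^{<\kappa}$ such that, for $\epsilon\in\dom(k)$, the value $k(\epsilon)$ is a nonempty closed bounded subset of $\kappa$, and $k\restrict\epsilon$ is a condition forcing $k(\epsilon)\subseteq\dot D_\epsilon$. Conditions are extended by enlarging the domain and end-extending the values.

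Each $\KK_\iota$ is a complete suborder of $\KK=\KK_{2^\kappa}$. Two conditions which agree on their common domain are compatible, so $\KK$ is $\kappa^+$-c.c. We can therefore choose the names so that every dense open subset of $\TT$ in the final model is listed. Let $W$ be the extension by $\Sq*\dot\KK$.

\begin{lemma}\label{lem_model}
In $W$, every dense open subset of $\TT$ contains a club. Forcing with $\TT$ adds no sequences of ordinals of length less than $\kappa$, and makes $\kappa$ supercompact.
\end{lemma}

\begin{proof}
Coordinate $\iota$ adds a closed unbounded subset of $D_\iota$. For the remaining claims, it suffices to show that $\Sq*(\dot\KK\times\dot\TT)$ is equivalent to a $\kappa$-directed closed forcing.

Work in $V^\Sq[E]$, where $E$ is $\TT$-generic. Let $\KK^*_\iota$ consist of those $k\in\KK_\iota$ with $\max k(\epsilon)\in E$ for all $\epsilon\in\dom(k)$. This poset is $\kappa$-directed closed. Given a directed family of size less than $\kappa$, take the closure of the union in each coordinate. The resulting function lies in $V$. A new top point in coordinate $\epsilon$ belongs to $E$, so it is $\TT$-stronger than the earlier maxima. By induction on $\epsilon$, it is therefore forced into the open set $\dot D_\epsilon$.

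We show by induction that $\KK^*_\iota$ is dense in $\KK_\iota$. Suppose $k\in\KK_{\iota+1}$ and $\iota\in\dom(k)$. The ordinals $\gamma>\max k(\iota)$ which some extension of $k\restrict\iota$ forces into $\dot D_\iota$ form a dense subset of $\TT$. Choose such a $\gamma$ in $E$, choose a corresponding extension in $\KK^*_\iota$, and append $\gamma$ to $k(\iota)$. At limits of cofinality at least $\kappa$, domains are bounded. At other limits, apply the inductive hypothesis successively along a cofinal sequence of length $\cf(\iota)$, using the closure just proved.
\end{proof}

In particular $\kappa$ is Mahlo in $W$. Fix $X\supseteq\kappa$ in $W$. Forcing with $\TT$ changes neither $P_\kappa X$ nor the subsets of $P_{\kappa_y}y$ for $y\in P_\kappa X$. So $e_\xi(A)$ is the same in $W$ and $W[E]$ whenever $A\in W$.

In $W[E]$, take an elementary embedding $j$ with critical point $\kappa$ and $j(\kappa)>|X|$, whose target is closed under sequences of length $|P_\kappa X|$. If $\zeta<\kappa$ and $S$ is $\zeta$-stationary, then $j[X]\in j(e_\zeta(S))$. Hence any two sets of this form intersect, even for different values of $\zeta$. That is,
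\begin{equation}\label{eq_sc}
\text{in $W[E]$, if $\zeta<\kappa$ and $S$ is $\zeta$-stationary, then $e_\zeta(S)$ is $\kappa$-stationary.}
\end{equation}

For $t\in\TT$ let $J_t=\{y\in J\st t\in\acc(C_{\kappa_y})\}$. For $y\in J$, the set
\[K_y=\{z\prec y\st z\cap\kappa\in\acc(C_{\kappa_y})\}\]
is a weak club at $y$. If $t<\kappa_y$, so is $\{z\in K_y\st t\in z\}$. By coherence,
\begin{equation}\label{eq_local}
\text{for all $z\in J$ in some weak club at $y$,}\quad z\in J_t\iff y\in J_t.
\end{equation}

\subsection{Strong stationarity in the model}

We work in $W$, and $\Vdash$ refers to $\TT$. The next two lemmas turn witnesses to non-stationarity in $W[E]$ into witnesses in $W$. Both use the fact that a point $y\in J$ comes with a condition of its own, namely $\kappa_y$.

\begin{lemma}\label{lem_one}
If $A$ is $1$-stationary, then some condition forces that $A$ is $1$-stationary.
\end{lemma}

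\begin{proof}
Otherwise there is a name $\dot S$ which is forced to be cofinal and to satisfy $e_0(\dot S)\cap A=\emptyset$. For each $z\in P_\kappa X$, Lemma \ref{lem_model} gives a club $D_z\subseteq\kappa$ such that every $\alpha\in D_z$ forces a particular set $w(z,\alpha)\succ z$ into $\dot S$. Choose $f:P_\kappa X\to P_\kappa X$ so that, for all $z\subseteq u$, the set $f(u)$ contains a member of $D_z$ above $\sup(u\cap\kappa)$ and includes $w(z,\alpha)$ for every $\alpha\in D_z\cap u$.

By Lemmas \ref{lem_chain}(2) and \ref{lem_e}(3), there is $y\in A\cap C_f$. For $z\prec y$, the set $D_z\cap\kappa_y$ is club in $\kappa_y$, so it contains some $\alpha\in\acc(C_{\kappa_y})$. Then $w(z,\alpha)\subseteq f(z\cup\{\alpha\})\prec y$ and $\kappa_y\Vdash w(z,\alpha)\in\dot S$. Thus $\kappa_y\Vdash y\in e_0(\dot S)\cap A$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_witness}
Suppose $1\leq\zeta<\kappa$ and $A\subseteq P_\kappa X$. There is a set $S\subseteq J$ in $W$ such that $e_\zeta(S)\cap A=\emptyset$ and
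\[\Vdash\text{``if $A$ is not $(\zeta+1)$-stationary, then $S$ is $\kappa$-stationary''.}\]
\end{lemma}

\begin{proof}
Suppose that $A$ is not $(\zeta+1)$-stationary in $W[E]$. Then there are $\delta\leq\zeta$ and a $\delta$-stationary set $U$ with $e_\delta(U)\cap A=\emptyset$. By \eqref{eq_sc}, the set $R=e_\delta(U)$ is $\zeta$-stationary, and $e_\zeta(R)\subseteq R$ by Lemma \ref{lem_e}. Let $\dot R$ name such a set if $A$ is not $(\zeta+1)$-stationary, and the empty set otherwise. Put
\[S=\{y\in J\st\kappa_y\Vdash y\in e_\zeta(\dot R)\}.\]

Clearly $S\cap A=\emptyset$, so for the first claim it suffices to show $e_\zeta(S)\subseteq S$. Let $y\in e_\zeta(S)$. Then $y\in J$, and $S\cap K_y$ is $\zeta$-stationary at $y$. The condition $\kappa_y$ is stronger than $\kappa_z$ for every $z\in S\cap K_y$, so it forces $S\cap K_y\subseteq e_\zeta(\dot R)$. By Lemma \ref{lem_e}(2), it forces $y\in e_\zeta(\dot R)$.

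For the second claim, work in $W[E]$ and suppose $A$ is not $(\zeta+1)$-stationary. Let $f(z)=\{\gamma\}$, where $\gamma\in E$ is above $\sup(z\cap\kappa)$ and decides whether $z\in\dot R$. If $y\in C_f$, then $\kappa_y$ belongs to $E$ and decides $\dot R\cap P_{\kappa_y}y$. Hence $S\supseteq C_f\cap e_\zeta(R)$, and the latter set is $\kappa$-stationary by \eqref{eq_sc} and Lemma \ref{lem_e}(3).
\end{proof}

As usual, $0$ and the limit ordinals count as even.

\begin{proposition}\label{prop_parity}
For every even $\zeta<\kappa$ and every $A\subseteq P_\kappa X$, the following hold.
\begin{enumerate}
\item[$(1)_\zeta$] $A$ is $\zeta$-stationary if and only if every condition forces that it is.
\item[$(2)_\zeta$] $A$ is $(\zeta+1)$-stationary if and only if it is $\zeta$-stationary and some condition forces that it is $(\zeta+1)$-stationary.
\end{enumerate}
\end{proposition}

\begin{proof}
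We use induction on $\zeta$. Statement $(1)_0$ is clear, and for limit $\zeta$ statement $(1)_\zeta$ follows from its earlier instances.

Let us derive $(2)_\zeta$ from $(1)_\zeta$. Suppose $A$ is $\zeta$-stationary and $t$ forces it to be $(\zeta+1)$-stationary. Any $\zeta$-stationary set $S$ is forced by $t$ to remain so. Hence $e_\zeta(S)\cap A\neq\emptyset$, and $A$ is $(\zeta+1)$-stationary. For $\zeta=0$ the converse is Lemma \ref{lem_one}. For $\zeta>0$, suppose every condition forces that $A$ is not $(\zeta+1)$-stationary. The set $S$ of Lemma \ref{lem_witness} is then $\zeta$-stationary by $(1)_\zeta$, and it witnesses that $A$ is not $(\zeta+1)$-stationary.

It remains to prove $(1)_{\zeta+2}$. Suppose every condition forces that $A$ is $(\zeta+2)$-stationary. Then $A$ is $(\zeta+1)$-stationary by $(1)_\zeta$ and $(2)_\zeta$. Any $(\zeta+1)$-stationary set $S$ remains so below some condition, whence $e_{\zeta+1}(S)\cap A\neq\emptyset$. So $A$ is $(\zeta+2)$-stationary.

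Conversely, suppose $t$ forces that $A$ is not $(\zeta+2)$-stationary. Lemma \ref{lem_witness} gives $S\subseteq J$ such that $e_{\zeta+1}(S)\cap A=\emptyset$ and $t$ forces $S$ to be $\kappa$-stationary. If $\zeta=0$, then $S$ is $1$-stationary by $(2)_0$, and we are done. So assume $\zeta>0$, and put
\[N=J\setminus e_\zeta(P_\kappa X),\qquad S'=(S\cap J_t)\cup(N\setminus J_t).\]

First, $e_{\zeta+1}(N)=\emptyset$. Indeed, at a point of $e_{\zeta+1}(N)$ the set $P_\kappa X$ would be $\zeta$-stationary, and would therefore be $\zeta$-stationary at a member of $N$. By \eqref{eq_local} and Lemma \ref{lem_e}(3), it follows that
\[e_{\zeta+1}(S')\subseteq e_{\zeta+1}(S)\cup e_{\zeta+1}(N)=e_{\zeta+1}(S).\]

Next, $N$ is $\zeta$-stationary in every extension $W[E]$. To see this, let $U$ be $\delta$-stationary there, with $\delta<\zeta$. By \eqref{eq_sc} we may choose a $\prec$-minimal $y\in e_\delta(U)$. Then $U$ witnesses that $y\notin e_\zeta(P_\kappa X)$. So the complement of $e_\zeta(P_\kappa X)$ is $\zeta$-stationary, and hence so is its intersection $N$ with the weak club $J$.

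Finally, in $W[E]$ the set $\{y\in J\st t<\kappa_y\in E\}$ is a weak club. On it, $S'$ agrees with $S$ if $t\in E$, and with $N$ if $t\notin E$. Thus every condition forces $S'$ to be $\zeta$-stationary, and $t$ forces it to be $(\zeta+1)$-stationary. By $(1)_\zeta$ and $(2)_\zeta$, the set $S'$ is $(\zeta+1)$-stationary. Since $e_{\zeta+1}(S')\cap A=\emptyset$, the set $A$ is not $(\zeta+2)$-stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_square}]
By \eqref{eq_sc} and Proposition \ref{prop_parity}, in $W$ the set $P_\kappa X$ is $\zeta$-stationary for every even $\zeta<\kappa$. This gives (1).

For $t\in\TT$, the set of inaccessible $\alpha$ with $t\in\acc(C_\alpha)$ is stationary after forcing below $t$, so it is stationary in $W$. Hence $J_t$ is $1$-stationary by Lemma \ref{lem_chain}(1). Also $e_1(J_t)\subseteq J_t$ by \eqref{eq_local}. The sets $J_\omega$ and $J_{\omega\cdot2}$ are disjoint, so they witness (2).
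\end{proof}

\section{On successor levels and indescribability}

\begin{theorem}\label{thm_successor}
Suppose $\zeta\geq2$ is a successor ordinal and $\kappa>\zeta$ is $\Pi^1_\zeta$-indescribable. In some forcing extension, the point $x=\kappa$ of the space $P_{\kappa^+}\kappa^+$ has the following properties.
\begin{enumerate}
\item Whenever $x\in d_\zeta(A)$, there is $y\prec x$ with $y\in d_\zeta(A)$.
\item There are sets $E_0,E_1$ such that $d_\zeta(E_0)\cap d_\zeta(E_1)$ contains $x$ and contains no $y\prec x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_optimal}
Suppose $Z$ omits a successor ordinal $\zeta$, and there is a supercompact cardinal above $\zeta$. Then in some forcing extension \eqref{eq_main} fails in some space for some $\xi\leq\zeta+1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm_successor} provides a point $x$ satisfying (1) and (2) if $\zeta\geq2$. Theorem \ref{thm_square} and Corollary \ref{cor_tau1} do so if $\zeta=1$. By (2), the point $x$ is non-isolated in $\tau_\zeta$ and isolated in $\tau_{\zeta+1}$. If \eqref{eq_main} holds for all $\xi\leq\zeta$, then by (1) the whole space is $(\zeta+1,Z)$-stationary at $x$. So \eqref{eq_main} fails for $\xi=\zeta+1$.
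\end{proof}

For the rest of the section write $\zeta=\eta+1$, so that $\eta\geq1$. All inaccessible and Mahlo cardinals mentioned are understood to be above $\zeta$, and $I$ is the class of these inaccessible cardinals.

\subsection{Thick sets}

We use the hierarchy of second-order formulas from \cite[Section 4]{Ba}, allowing constants for members of $V_{\zeta+\omega}$. The $\Pi^1_0$ formulas are the first-order ones. A $\Pi^1_{\delta+1}$ formula has the form $\forall Y\neg\psi$, where $\psi$ is $\Pi^1_\delta$. For limit $\delta$, a $\Pi^1_\delta$ formula has the form $\bigwedge_{\gamma<\delta}\varphi_\gamma$, where $\varphi_\gamma$ is $\Pi^1_\gamma$. Formulas have finitely many free predicates, which we code by one. Up to equivalence, these classes increase with $\delta$ and are closed under finite conjunctions. For $1\leq\delta\leq\zeta$ there is a universal $\Pi^1_\delta$ formula, obtained recursively from the usual universal $\Pi^1_1$ formula.

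A set $A$ is \emph{$\Pi^1_\delta$-indescribable in $\beta$} if, whenever $R\subseteq V_\beta$ and $V_\beta\models\varphi(R)$ for a $\Pi^1_\delta$ formula $\varphi$, there is $\alpha\in A\cap\beta$ with $V_\alpha\models\varphi(R\cap V_\alpha)$.

For $\beta\in I$, call $A$ \emph{$0$-thick in $\beta$} if $A\cap I$ is unbounded in $\beta$. For $1\leq\delta\leq\zeta$, call $A$ \emph{$\delta$-thick in $\beta$} if $A\cap I$ is $\Pi^1_\gamma$-indescribable in $\beta$ for all $\gamma<\delta$. Thus $1$-thickness means that $A\cap I$ is stationary. We say that $\beta$ is $\delta$-thick if it is $\delta$-thick in itself. We need the following standard facts.

\begin{enumerate}
\item[(T1)] Being $\delta$-thick is a $\Pi^1_\delta$ property, uniformly in $\beta$. Hence, if $A$ is $(\delta+1)$-thick, any two $\delta$-thick sets are both $\delta$-thick in some $\alpha\in A\cap I\cap\beta$.
\item[(T2)] If $A\cup B$ is $(\delta+1)$-thick, then so is one of $A$ and $B$.
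\item[(T3)] If $\delta\geq1$, $\varphi$ is $\Pi^1_\delta$ and $\{\alpha\st V_\alpha\models\varphi(R\cap V_\alpha)\}$ is $\delta$-thick in $\beta$, then $V_\beta\models\varphi(R)$.
\end{enumerate}
For (T1), write out the definition using universal formulas. For (T2), conjoin two counterexamples. For (T3) with $\varphi=\forall Y\neg\psi$, a witness $Y$ to $\psi$ would reflect to a member of the given set; at limit levels treat each conjunct separately.

\subsection{Tagged forests}

A \emph{forest} is a set $T$ of nodes with two roots $r_0,r_1$, a parent $s^-$ for each non-root $s$, and an ordinal-valued \emph{level} function $\ell$. We require that $\ell(r_0)=\ell(r_1)=\zeta$, that $\ell(s)<\ell(s^-)$, that children of roots have positive level, and that every node reaches a root after finitely many passages to a parent. Subforests contain the roots and are closed under parents.

A \emph{tagging} assigns to each node an ordinal $h(s)\leq\ell(s)$, which is positive at the roots. A non-root $s$ is \emph{live} if $h(s)=\ell(s)$, and \emph{dead} otherwise. We require that
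\begin{equation}\label{eq_tag}
s\text{ is live}\ \Longrightarrow\ h(s^-)\leq\ell(s).
\end{equation}
If $h$ is a tagging and $\delta\geq1$, then so is the pointwise minimum $\min(h,\delta)$.

Each node will carry a generic set, which is forbidden to be $\ell(s)$-thick in any member of the set carried by its parent. The tag predicts how thick the generic set is.

Let $\beta$ be Mahlo. A tagged forest is \emph{$\beta$-saturated} if every node has exactly $\beta^+$ children of each combination of level and tag permitted by these rules. Every tagged forest of size at most $\beta$ has a $\beta$-saturated extension. By matching children one generation at a time, we see that this extension is unique up to isomorphism over the given forest.

Fix a partition $I\cap\beta=E_0\cup E_1$. For a forest $T$, a condition $q\in\FF_\beta(T)$ consists of a height $\gamma^q<\beta$, a subforest $\dom(q)$ of size less than $\beta$, and sets $S^q_s\subseteq I\cap(\gamma^q+1)$ for the non-roots $s\in\dom(q)$. Setting $S^q_{r_i}=E_i$, we require for each non-root $s\in\dom(q)$ that
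\begin{equation}\label{eq_cond}
S^q_s\text{ is not $\ell(s)$-thick in any }\alpha\in S^q_{s^-}\text{ with }\alpha\leq\gamma^q.
\end{equation}
We let $q'\leq q$ if $\gamma^{q'}\geq\gamma^q$, $\dom(q')\supseteq\dom(q)$ and $S^{q'}_s\cap(\gamma^q+1)=S^q_s$ for all non-roots $s\in\dom(q)$. Write $S_s$ for the generic set at $s$. Note that the poset does not depend on a tagging.

\begin{lemma}\label{lem_F}
The poset $\FF_\beta(T)$ is $\beta^+$-c.c.\ and $\beta$-strategically closed. If $T_0$ is a subforest of $T$, then $\FF_\beta(T_0)$ is a complete suborder. If $T$ is the union of subforests $T_1,T_2$ which share only the roots, then $\FF_\beta(T)$ embeds densely into $\FF_\beta(T_1)\times\FF_\beta(T_2)$.
\end{lemma}

\begin{proof}
We can always raise the height of a condition without adding elements, and we can add nodes carrying the empty set. In particular, any extension of $q\restrict T_0$ in $\FF_\beta(T_0)$ can be combined with $q$ by leaving the remaining sets of $q$ unchanged. This gives the last two claims. Conditions of equal height which agree on their common domain are compatible, so the $\Delta$-system lemma gives the chain condition.

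For strategic closure, Even raises the height by one at successor moves. At limit moves she takes unions, takes the supremum $\gamma$ of the heights as the new height, and puts $\gamma$ into no set. Once a non-root $s$ has entered the domain, its set avoids the heights of all her later moves. So if $\gamma\in I$, this set is nonstationary in $\gamma$. At $\gamma$, requirement \eqref{eq_cond} concerns only children of roots. These have positive level, so the requirement is met.
\end{proof}

Thus these posets preserve $V_\beta$ and the Mahloness of $\beta$. By a \emph{name} we mean a set $\dot R\subseteq V_\beta\times\FF_\beta(T)$, interpreted by a filter $g$ as $\{a\st\exists q\in g\ (a,q)\in\dot R\}$. By the chain condition, every subset of $V_\beta$ in the extension has a name over a subforest of size at most $\beta$.

Suppose $(T,h)$ has size at most $\beta$, and $q$ and $\dot R$ are a condition and a name over $T$. Write
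\[(T,h,q)\Vdash^*_\beta\varphi(\dot R)\]
if $q$ forces $V_\beta\models\varphi(\dot R)$ in $\FF_\beta(\hat T)$, where $\hat T$ is a $\beta$-saturated extension of $(T,h)$. The choice of $\hat T$ is immaterial. We may take $T\subseteq\beta$, so that all the data are coded by subsets of $V_\beta$.

\begin{lemma}\label{lem_retag}
Let $\varphi$ be $\Pi^1_\delta$, where $\delta\leq\zeta$. The statement $(T,h,q)\Vdash^*_\beta\varphi(\dot R)$ is $\Pi^1_\delta$ over $V_\beta$ in the parameters $E_0,T,h,q,\dot R$, uniformly for Mahlo $\beta$. It depends on $h$ only through $\min(h,\delta)$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. For first-order $\varphi$, the statement says that $q$ forces $\varphi(\dot R)$ in the complete suborder $\FF_\beta(T)$. This does not involve $h$, and it is first-order because $V_\beta$ is unchanged. The limit case is immediate.

Suppose $\delta=\gamma+1$ and $\varphi=\forall Y\neg\psi$. The statement fails exactly when there are a tagged forest $(T_1,h_1)$ of size at most $\beta$ extending $(T,h)$, a condition $q_1\leq q$ and a name $\dot Y$ with
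\[(T_1,h_1,q_1)\Vdash^*_\beta\psi(\dot R,\dot Y).\]
These objects, and the embedding of $T$ into $T_1$, can be coded by a subset of $V_\beta$. This proves the first claim.

For the second, suppose such objects exist, and let $h'$ be a tagging of $T$ with $\min(h',\delta)=\min(h,\delta)$. Define $h_1'$ to be $h'$ on $T$ and $\min(h_1,\gamma)$ on $T_1\setminus T$. We check \eqref{eq_tag} for a node $s\in T_1\setminus T$ which is live under $h_1'$. It has level at most $\gamma$ and is live under $h_1$, so $h_1(s^-)\leq\ell(s)\leq\gamma$. Hence $h_1'(s^-)=h_1(s^-)$, whether or not $s^-\in T$. Thus $h_1'$ is a tagging, and $\min(h_1',\gamma)=\min(h_1,\gamma)$. By induction $(T_1,h_1',q_1)\Vdash^*_\beta\psi(\dot R,\dot Y)$, so the statement fails for $h'$ too. The roles of $h$ and $h'$ are symmetric.
\end{proof}

\subsection{The iteration}

For Mahlo $\beta\leq\kappa$, let $\rho(\beta)$ be the largest $\delta\leq\zeta$ such that $\beta$ is $\delta$-thick in the ground model $V$. Then $\rho(\beta)\geq1$ and $\rho(\kappa)=\zeta$.

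Let $\PP_\kappa$ be the following Easton support iteration, which also determines a partition $I\cap\kappa=E_0\cup E_1$. It acts only at Mahlo cardinals, and all other members of $I\cap\kappa$ go into $E_0$. At a Mahlo stage $\alpha$, it first chooses $i<2$ generically and puts $\alpha$ into $E_i$. It then forces with $\FF_\alpha(T^\alpha)$, defined from the partition below $\alpha$, where $T^\alpha$ is $\alpha$-saturated with root tags
\[h(r_i)=\rho(\alpha),\qquad h(r_{1-i})=\min(\rho(\alpha),\eta).\]
Let $G$ be generic, with initial segments $G_\alpha$. Write $H_\alpha$ for the generic at stage $\alpha$, and $S^\alpha_s$ for its generic sets.

By the usual factorization of Easton iterations, inaccessible and Mahlo cardinals are preserved. For Mahlo $\alpha$, the poset $\PP_\alpha\subseteq V_\alpha$ is $\alpha$-c.c., the stages from $\alpha$ on do not change $V_\alpha$, and the stages after $\alpha$ do not change $V_{\alpha+1}$.

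For Mahlo $\beta\leq\kappa$, a \emph{$\beta$-extension} is an extension of $V[G_\beta]$ by $\FF_\beta(\hat T)$, where $\hat T$ is $\beta$-saturated, one root tag is $\rho(\beta)$, and the other is $\rho(\beta)$ or $\min(\rho(\beta),\eta)$. For $\beta<\kappa$, the model $V[G_{\beta+1}]$ is an example. Our final model $W$ is a $\kappa$-extension in which both root tags are $\zeta$.

\begin{lemma}\label{lem_ground}
Suppose $1\leq\delta\leq\zeta$, $i<2$, and $\beta\leq\kappa$ is $\Pi^1_\delta$-indescribable in $V$. In $V[G_\beta]$, suppose $V_\beta\models\psi(Q)$, where $\psi$ is $\Pi^1_\delta$. Then there is a Mahlo $\alpha\in E_i\cap\beta$ such that
\begin{enumerate}
\item $\rho(\alpha)=\delta$;
\item $(V_\alpha,\in,Q\cap V_\alpha)$ belongs to $V[G_\alpha]$ and is an elementary substructure of $(V_\beta,\in,Q)$;
\item $V_\alpha\models\psi(Q\cap V_\alpha)$ holds in $V[G_\alpha]$.
\end{enumerate}
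\end{lemma}

\begin{proof}
Work in $V$, and let $p\in\PP_\beta$ force $V_\beta\models\psi(\dot Q)$. Elements of the new $V_\beta$ have names in $V_\beta$, and its subsets have names contained in $V_\beta$. By induction on $\psi$, as in Lemma \ref{lem_retag}, this forcing statement is $\Pi^1_\delta$ in $p$, $\dot Q$ and the iteration, uniformly for Mahlo $\beta$. By the chain condition there is a club $D\subseteq\beta$ such that, for Mahlo $\alpha\in D$, we have $p\in\PP_\alpha$, the restriction of $\dot Q$ is a $\PP_\alpha$-name for $Q\cap V_\alpha$, and (2) is forced.

Conjoin the forcing statement with ``$D$ is unbounded'' and ``$\beta$ is $\delta$-thick'', and let $\alpha\in I$ be least to which the conjunction reflects. Then $\alpha$ is a Mahlo member of $D$ with $\rho(\alpha)\geq\delta$. By minimality $\alpha$ is not $\Pi^1_\delta$-indescribable, so $\rho(\alpha)=\delta$. Extend $p$ to put $\alpha$ into $E_i$. The lemma follows by density.
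\end{proof}

The next lemma builds a condition at $\beta$ out of the generic at a smaller stage $\alpha$. It assumes the following statement, which Proposition \ref{prop_thick} will establish:
\begin{equation}\tag*{$(*)_\alpha$}
\text{if $t\in T^\alpha$ is dead, then $S^\alpha_t$ is not $\ell(t)$-thick in $\alpha$.}
\end{equation}

\begin{lemma}\label{lem_master}
Let $\alpha<\beta\leq\kappa$ be Mahlo, let $\alpha\in E_i$, and assume $(*)_\alpha$. Work in $V[G_\beta]$ or in a $\beta$-extension. Suppose $T\subseteq\beta$ is a forest, $q\in\FF_\beta(T)\cap V_\alpha$, $\dot R$ is a name, and $V_\alpha$ is an elementary substructure of $(V_\beta,\in,E_0,T,\dot R)$. Let $\dot R_\alpha$ be the restriction of the name to $V_\alpha$.

Let $h'$ be a tagging of $T\cap\alpha$ which has the root tags of $T^\alpha$, and under which $r_i$ has no live child. Suppose that
\begin{equation}\label{eq_star}
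(T\cap\alpha,h',q)\Vdash^*_\alpha\varphi(\dot R_\alpha)
\end{equation}
holds in $V[G_\alpha]$ or in $V[G_{\alpha+1}]$. Then some $q^*\leq q$ forces $V_\alpha\models\varphi(R\cap V_\alpha)$, where $R$ interprets $\dot R$. If $s\in T\cap\alpha$ is a non-root with no live child under $h'$, we may also arrange that $\alpha\in S^{q^*}_s$.
\end{lemma}

\begin{proof}
We first find a model $M$ satisfying \eqref{eq_star} and an $\alpha$-saturated subforest $T_2\subseteq T^\alpha$ such that $V[G_{\alpha+1}]$ is the generic extension of $M$ by $H_\alpha\restrict T_2$. If \eqref{eq_star} holds in $V[G_\alpha]$, take $M=V[G_\alpha]$ and $T_2=T^\alpha$.

Otherwise choose a subforest $T_0\subseteq T^\alpha$ in $V[G_\alpha]$, of size at most $\alpha$, supporting names for the parameters of \eqref{eq_star} and a condition in $H_\alpha$ which forces \eqref{eq_star}. By dividing up the children of the roots, write $T^\alpha=T_1\cup T_2$, where $T_1\supseteq T_0$ and $T_2$ are $\alpha$-saturated and share only the roots. The forests $T_1$ and $T^\alpha$ are isomorphic over $T_0$, so the same condition forces \eqref{eq_star} in $\FF_\alpha(T_1)$. Take $M=V[G_\alpha][H_\alpha\restrict T_1]$.

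In $M$, the tagged forest $(T\cap\alpha,h')$ can be embedded into $T_2$ so as to avoid the non-roots in the domain of any given condition. By density, there is such an embedding $\pi\in M$ with $\pi(q)\in H_\alpha$. Let $g=\pi^{-1}[H_\alpha]$. This filter is $\FF_\alpha(T\cap\alpha)$-generic over $M$. By \eqref{eq_star}, we have $V_\alpha\models\varphi((\dot R_\alpha)^g)$ in $V[G_{\alpha+1}]$, and hence in all later models.

Let $q^*$ have height $\alpha$, domain $T\cap\alpha$, and sets $S^{q^*}_t=S^\alpha_{\pi(t)}$. Requirement \eqref{eq_cond} holds below $\alpha$. At $\alpha$ it concerns only the children of $r_i$. These are dead, so $(*)_\alpha$ applies. For the same reason, we may add $\alpha$ to $S^{q^*}_s$ if $s$ has no live child. In either case $q^*$ is a lower bound for $g$.

By genericity and elementarity, for each $a\in V_\alpha$ some member of $g$ either extends a condition $p$ with $(a,p)\in\dot R_\alpha$, or is incompatible with every $p$ such that $(a,p)\in\dot R$. So $q^*$ forces $R\cap V_\alpha=(\dot R_\alpha)^g$.
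\end{proof}

\begin{proposition}\label{prop_thick}
Let $\beta\leq\kappa$ be Mahlo and let $\rho=\rho(\beta)$. The following hold in any $\beta$-extension, where $h$ is the tagging of its forest.
\begin{enumerate}
\item For every node $s$, other than a root with tag $1$, the set $S_s$ is $\min(h(s),\rho)$-thick in $\beta$. Moreover $\beta$ is $\rho$-thick.
\item If $h(s)<\ell(s)$ and $h(s)\leq\rho$, then some set is $h(s)$-thick in $\beta$ and in no member of $S_s$. Hence $S_s$ is not $(h(s)+1)$-thick in $\beta$.
\item If $\rho\leq\eta$, then $\beta$ is not $(\rho+1)$-thick.
\item If $s$ is dead, then $S_s$ is not $\ell(s)$-thick in $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\beta$. By (4), we may assume $(*)_\alpha$ for all Mahlo $\alpha<\beta$.

For (1), first let $s$ be a non-root. Then $S_s$ is unbounded, since we can raise the height of a condition to a larger member of $I$ and add that ordinal to $S_s$. Suppose $h(s)\geq1$, so that $s$ has no child of level $0$ by \eqref{eq_tag}. Given a condition and a name for a club, run the game of Lemma \ref{lem_F} for $\beta$ moves, with Odd deciding ever larger members of the club. As $\beta$ is Mahlo, there is an inaccessible stage $\alpha$ at which Even's move has height $\alpha$ and the earlier moves force unboundedly many ordinals below $\alpha$ into the club. All sets at non-roots in her move are nonstationary in $\alpha$, so we may modify it by adding $\alpha$ to $S_s$. Thus $S_s$ is stationary.

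Now let $s$ be any node, and let $1\leq\delta<\min(h(s),\rho)$. We show that $S_s$ is $\Pi^1_\delta$-indescribable. Choose $i$ with $h(r_i)>\delta$, taking $r_i=s$ if $s$ is a root. In $V[G_\beta]$, suppose $q$ forces $V_\beta\models\varphi(\dot R)$, where $\varphi$ is $\Pi^1_\delta$. Take a subforest $T$ of size at most $\beta$ which contains $s$ and supports $q$ and $\dot R$, and identify it with a subset of $\beta$. Then $(T,h,q)\Vdash^*_\beta\varphi(\dot R)$.

By Lemmas \ref{lem_retag} and \ref{lem_ground}, this statement reflects to $V[G_\alpha]$ for some $\alpha\in E_i$ with $\rho(\alpha)=\delta$, with $s,q\in V_\alpha$ and with the elementarity required in Lemma \ref{lem_master}. By Lemma \ref{lem_retag}, we may replace $h$ there by $h'=\min(h,\delta)$. Since $\delta\leq\min(\rho,\eta)$, both root tags of $h'$ are $\delta$, as are those of $T^\alpha$. By \eqref{eq_tag}, a node whose $h$-tag exceeds $\delta$ has no live child under $h'$. This applies to both $r_i$ and $s$. Lemma \ref{lem_master} now gives an extension of $q$ forcing that $\alpha\in S_s$ and that $\varphi$ reflects to $\alpha$.

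This proves the first claim of (1). The second follows by considering a root with tag $\rho$ if $\rho\geq2$, and from Mahloness if $\rho=1$.

For (2), saturation gives a live child $t$ of $s$ with level $h(s)$. The set $S_t$ is as required by (1) and \eqref{eq_cond}. The last assertion follows from (T1).

In (3) both root tags are $\rho$. Apply (2) to the two roots and use (T2). Finally, (4) follows from (2) if $\ell(s)\leq\rho$, and from (3) if $\rho<\ell(s)$.
\end{proof}

\subsection{The derived topologies in the final model}

We work in $W$, in the space $P_{\kappa^+}\kappa^+$. Each $\beta\leq\kappa$ in $I$ is a point of this space, and its set of $\prec$-predecessors is $P_\beta\beta$. The last step of the next proof is the argument familiar from Sun's characterization of weakly compact sets \cite{Su}.

\begin{lemma}\label{lem_translate}
Suppose $1\leq\delta\leq\zeta$, $\beta\leq\kappa$ and $\beta\in I$. Then $\beta\in d_\delta(A)$ if and only if $A\cap I$ is $\delta$-thick in $\beta$.
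\end{lemma}

\begin{proof}
If $\beta$ is not Mahlo, both sides fail, the left by Corollary \ref{cor_tau1}. So let $\beta$ be Mahlo. By Lemma \ref{lem_regular}, the set $D\cap I$ is a weak club at $\beta$ for every club $D\subseteq\beta$. In particular $(I\cap\beta)\cup\{\beta\}$ is a $\tau_1$-neighborhood of $\beta$, so we may assume $A\subseteq I\cap\beta$.

We use induction on $\delta$, for all $\beta$ at once. If $\beta\in d_1(A)$, then $A$ meets all the weak clubs just mentioned, so it is stationary. Conversely, suppose $A$ is stationary and $S$ is cofinal at $\beta$. For $\gamma<\beta$ choose $z_\gamma\in S$ with $\gamma\prec z_\gamma\prec\beta$. Then $S$ is cofinal at every $\alpha\in A$ closed under $\gamma\mapsto\sup z_\gamma$. So $\beta\in d_1(A)$. Limit steps are immediate.

Now let $1\leq\delta\leq\eta$. If $A$ is $(\delta+1)$-thick, then $\beta\in d_{\delta+1}(A)$ by (T1), the inductive hypothesis and Fact \ref{fact_CLZ}.

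Conversely, suppose $\beta\in d_{\delta+1}(A)$. If $\rho(\beta)\leq\delta$, then Proposition \ref{prop_thick}(2), applied to the roots, gives two $\rho(\beta)$-thick sets which are not both $\rho(\beta)$-thick in any member of $I\cap\beta$. This contradicts Fact \ref{fact_CLZ} and the inductive hypothesis. So $\rho(\beta)>\delta$, and $\beta$ is $(\delta+1)$-thick. Let $V_\beta\models\varphi(R)$, where $\varphi$ is $\Pi^1_\delta$. Then $\{\alpha\st V_\alpha\models\varphi(R\cap V_\alpha)\}$ is $\delta$-thick in $\beta$. By Fact \ref{fact_CLZ} and the inductive hypothesis, it is $\delta$-thick in some $\alpha\in A$. By (T3), $V_\alpha\models\varphi(R\cap V_\alpha)$. Thus $A$ is $(\delta+1)$-thick.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_successor}]
By Proposition \ref{prop_thick}(1), both $E_0$ and $E_1$ are $\zeta$-thick in $\kappa$. By Proposition \ref{prop_thick}(2), the set $E_{1-i}$ is not $\zeta$-thick in any Mahlo $\alpha\in E_i$, and no set is $\zeta$-thick in a non-Mahlo cardinal. Since $d_0(E_0)\subseteq I$ by Lemma \ref{lem_regular}, Lemma \ref{lem_translate} gives (2).

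For (1), let $A\subseteq I\cap\kappa$ be $\zeta$-thick in $\kappa$. We must show that $A$ is $\zeta$-thick in some $\alpha<\kappa$. By (T2), we may assume $A\subseteq E_i$ for some $i$. Let $(\hat T,h)$ be $\kappa$-saturated with $h(r_i)=\zeta$ and $h(r_{1-i})=\eta$, and let $W'$ be an extension of $W$ by $\FF_\kappa(\hat T)$. Gluing $\hat T$ at the roots to the forest used for $W$ gives a $\kappa$-saturated forest with the root tags of $\hat T$. So, by Lemma \ref{lem_F}, the model $W'$ is a $\kappa$-extension with these root tags.

First we show that $A$ remains $\zeta$-thick in $W'$. In $W$, suppose $q\in\FF_\kappa(\hat T)$ forces $V_\kappa\models\varphi(\dot R)$, where $\varphi$ is $\Pi^1_\eta$. For a suitable subforest $T$ of size at most $\kappa$, the $\Pi^1_\eta$ statement $(T,h,q)\Vdash^*_\kappa\varphi(\dot R)$ holds in $W$. Reflect it to an $\eta$-thick $\alpha\in A$ with $q\in V_\alpha$ and with the elementarity required in Lemma \ref{lem_master}. The reflected statement holds in $V[G_{\alpha+1}]$. By Proposition \ref{prop_thick}(3) we have $\rho(\alpha)\geq\eta$, so Lemma \ref{lem_retag} lets us replace $h$ by $h'=\min(h,\rho(\alpha))$. Because $\alpha\in E_i$, the tagging $h'$ has the root tags of $T^\alpha$. Because $h(r_i)=\zeta$, the root $r_i$ has no live child. Lemma \ref{lem_master} gives an extension of $q$ forcing that $\varphi$ reflects to $\alpha$, as required.

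Next we show that $\kappa$ is $\Pi^1_\zeta$-indescribable in $W'$. View $W'$ as a $\kappa$-extension of $V[G]$. If a condition $q$ forces a $\Pi^1_\zeta$ statement $\varphi(\dot R)$, apply Lemma \ref{lem_ground} with $\delta=\zeta$ to the corresponding $\Vdash^*_\kappa$ statement. We obtain $\alpha\in E_i$ with $\rho(\alpha)=\zeta$. The root tags of $T^\alpha$ are then exactly those of $\hat T$, and $r_i$ has no live child. So Lemma \ref{lem_master} applies without retagging, and an extension of $q$ forces that $\varphi$ reflects to $\alpha$.

By (T1), it follows that in $W'$ the set $A$ is $\zeta$-thick in some $\alpha<\kappa$. The models $W$ and $W'$ have the same $V_\kappa$, so this also holds in $W$.
\end{proof}

\section{Questions}

Theorem \ref{thm_square} gives counterexamples at level $1$ with $|x|$ arbitrarily large compared to $\kappa_x$. The points produced by Theorem \ref{thm_successor} satisfy $|x|=\kappa_x$.

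\begin{question}
For a successor ordinal $\zeta\geq2$, can conclusions (1) and (2) of Theorem \ref{thm_successor} hold in $P_\kappa X$ for all $X\supseteq\kappa$ at once?
\end{question}

We have not tried to minimize the large cardinal hypotheses.

\begin{question}
What is the consistency strength of the conclusion of Theorem \ref{thm_square}? What is that of the conclusion of Theorem \ref{thm_successor}, for a given $\zeta$?
\end{question}

\end{document}
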